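\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\supnorm}[1]{\lVert #1\rVert_\infty}
\newcommand{\Naux}[1]{N^{\operatorname{aux}}_{#1}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Systems of cubic forms and a convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
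A theorem of Rydin Myerson gives an asymptotic formula for the number of common integer zeroes of $R$ cubic forms in $n\geq 25R$ variables, when the forms cut out a smooth complete intersection. We give a much shorter proof. As in the original, the task is to count the solutions of an auxiliary inequality arising from the circle method. We bound their number in terms of the integral of the Hessian determinant of one convex function, and we estimate this integral by a change of variables.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $c_1,\dotsc,c_R\in\bbZ[x_1,\dotsc,x_n]$ be cubic forms, with $n>R$, and let $V(c_1,\dotsc,c_R)\subset\bbP^{n-1}_{\bbQ}$ be the variety they define. We say that the forms define a \emph{smooth complete intersection} if their gradients are linearly independent at each complex point of this variety. In that case the $c_i$ are themselves linearly independent.

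Fix a product $\mathscr{B}\subset[-1,1]^n$ of $n$ intervals, each of length at most $1$. For $P\geq 1$ we wish to estimate
\[
N_{c_1,\dotsc,c_R}(P)
=\#\{\vec{x}\in\bbZ^n\cap P\mathscr{B} : c_1(\vec{x})=\dotsb=c_R(\vec{x})=0\}.
\]
For smooth complete intersections, the work of Birch~\cite{Birch} supplies an asymptotic formula once $n\geq 8R^2+9R$. Rydin Myerson obtained a condition which is linear in $R$, and our purpose is to give a simple proof of his result.

\begin{theorem}[Rydin Myerson {\cite[Theorem~1.2]{RMcubic}}]\label{thm:main}
Suppose that $c_1,\dotsc,c_R$ define a smooth complete intersection and that $n\geq 25R$. There are constants $\mathfrak{I},\mathfrak{S}\geq 0$ such that
\begin{equation}\label{eqn:asymptotic}
N_{c_1,\dotsc,c_R}(P)=\mathfrak{I}\mathfrak{S}P^{n-3R}+O(P^{n-3R-\delta})
\qquad(P\geq 1).
\end{equation}
Here $\delta>0$ depends only on $R$, and the implied constant only on the $c_i$. The singular series $\mathfrak{S}$ is positive if $V(c_1,\dotsc,c_R)$ has a smooth $\bbQ_p$-point for every prime $p$. The singular integral $\mathfrak{I}$ is positive if it has a smooth real point with homogeneous co-ordinates inside $\mathscr{B}$.\footnote{As usual this means in the interior of $\mathscr{B}$. One must exclude, for instance, a box which meets the real zero set only at a corner.}
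\end{theorem}

The proof in~\cite{RMcubic} quotes a general theorem from~\cite{RMquad}, which gives \eqref{eqn:asymptotic} conditionally on a counting estimate. The whole body of~\cite{RMcubic}, that is \S\S2--6, is then devoted to that estimate. We start from the same conditional theorem, and prove the estimate from scratch in about two pages. No result proved in~\cite{RMcubic} is assumed.

\subsection{Related work}

We first mention other degrees. Rydin Myerson's method gives the analogue of Theorem~\ref{thm:main} for $R$ quadratic forms in $n\geq 9R$ variables~\cite{RMquad}, and for $R$ forms of degree $d$ in general position when $n>d2^dR+R$~\cite{RMgeneral}. In the quadratic case, Kim and Yeon~\cite{KimYeon} have recently reached $n\geq 4R+1$ by means of homogeneous dynamics.

For one or two cubic forms, fewer variables will do. Bonolis, Browning, Glas and Wang~\cite{BBGW} show that every rational cubic form in at least $10$ variables has a nontrivial rational zero. Northey and Vishe~\cite{NortheyVishe} prove the Hasse principle for smooth intersections of two cubics when $n\geq 39$.

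For general $R$ and with no smoothness hypothesis, Dietmann and Wooley~\cite{DietmannWooley} find a rational point on $V(c_1,\dotsc,c_R)$ whenever $n>30R^2$. Their use of the circle method builds on~\cite{RMquad,RMcubic}. We know of no earlier proof of Theorem~\ref{thm:main} for all $R$ by a method other than that of~\cite{RMcubic}.

\subsection{The auxiliary inequality}\label{sec:aux}

\begin{definition}\label{def:aux}
Let $c$ be a nonzero real cubic form in $n$ variables. Put
\[
\supnorm{c}=\frac16\max_{i,j,k}\left|\frac{\partial^3c}{\partial x_i\partial x_j\partial x_k}\right|,
\qquad
H_c(\vec{x})=\frac{1}{\supnorm{c}}\left(\frac{\partial^2c(\vec{x})}{\partial x_i\partial x_j}\right)_{1\leq i,j\leq n}.
\]
For $B\geq 1$, let $\Naux{c}(B)$ count the pairs $(\vec{x},\vec{y})\in\bbZ^n\times\bbZ^n$ such that
\[
\supnorm{\vec{x}}\leq B,\qquad\supnorm{\vec{y}}\leq B,\qquad\supnorm{H_c(\vec{x})\vec{y}}<B,
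\]
where $\supnorm{\vec{x}}=\max_i|x_i|$. For the zero form set $\Naux{0}(B)=0$.
\end{definition}

This is the cubic case of~\cite[Definition~1.1]{RMquad}. With the abbreviation $\vec{\beta}\cdot\vec{c}=\beta_1c_1+\dotsb+\beta_Rc_R$, the conditional theorem mentioned above reads as follows.

\begin{theorem}[{\cite[Theorem~1.3]{RMquad}, with $d=3$}]\label{thm:circle}
Let $c_1,\dotsc,c_R$ be linearly independent integral cubic forms. Let $C_0\geq 1$ and $\mathscr{C}>3R$, and assume that
\[
\Naux{\vec{\beta}\cdot\vec{c}}(B)\leq C_0B^{2n-8\mathscr{C}}
\qquad(\vec{\beta}\in\bbR^R,\ B\geq 1).
\]
Then \eqref{eqn:asymptotic} holds, with $\delta>0$ depending only on $\mathscr{C}$ and $R$, and an implied constant depending only on $C_0$, $\mathscr{C}$ and the $c_i$. The constants $\mathfrak{I}$ and $\mathfrak{S}$ are nonnegative, and for a complete intersection they are positive under the local conditions listed in Theorem~\ref{thm:main}.
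\end{theorem}

The estimate we need is the next one, which implies~\cite[Proposition~1.1]{RMcubic}. We write $\sing V(c)$ for the set of points of $\bbP^{n-1}(\bbC)$ at which $\nabla c$ vanishes, and we take $\dim\emptyset=-1$.

\begin{proposition}\label{prop:aux}
Let $\calK$ be a closed set of real cubic forms in $n$ variables which contains a nonzero form and is stable under multiplication by positive scalars. Put
\[
\sigma=1+\max_{c\in\calK\setminus\{0\}}\dim\sing V(c).
\]
Then for every $c\in\calK$ and $B\geq 1$ we have
\[
\Naux{c}(B)\ll_{\calK}B^{n+\sigma}(\log 2B)^n.
\]
\end{proposition}

The main theorem follows just as in~\cite[\S1.3]{RMcubic}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\calK$ to be the real span of the $c_i$. We check that $\sigma\leq R-1$. If not, there is $\vec{\beta}\neq\vec{0}$ with $\dim\sing V(\vec{\beta}\cdot\vec{c})\geq R-1$, and after renumbering we may assume $\beta_R\neq 0$. The $R-1$ forms $c_1,\dotsc,c_{R-1}$ then have a common zero on $\sing V(\vec{\beta}\cdot\vec{c})$. At this point $\vec{\beta}\cdot\vec{c}$ vanishes by Euler's identity, and hence so does $c_R$. We have found a point of $V(c_1,\dotsc,c_R)$ at which $\sum\beta_i\nabla c_i=\vec{0}$, contrary to hypothesis.

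Since $n\geq 25R$, Proposition~\ref{prop:aux} now gives
\[
\Naux{\vec{\beta}\cdot\vec{c}}(B)\ll_{c_1,\dotsc,c_R}B^{n+R-\frac12}\leq B^{2n-24R-\frac12}
\]
for all $\vec{\beta}\in\bbR^R$ and $B\geq 1$. Apply Theorem~\ref{thm:circle} with $\mathscr{C}=3R+\frac1{16}$.
\end{proof}

\subsection{Outline of the argument}\label{sec:outline}

Proposition~\ref{prop:aux} expresses the fact that $H_c(\vec{x})$ seldom has small eigenvalues.

\begin{definition}\label{def:eigenvalues}
For $\vec{x}\in\bbR^n$, let $\lambda_1(\vec{x}),\dotsc,\lambda_n(\vec{x})$ be the eigenvalues of $H_c(\vec{x})$ in order of \emph{increasing} absolute value, and put $\mu_k(\vec{x})=1+|\lambda_k(\vec{x})|$. Thus $1\leq\mu_1\leq\dotsb\leq\mu_n$, and each $\mu_k$ is continuous.
\end{definition}

The proof in~\cite{RMcubic} is modelled on Lemma~3 of Davenport~\cite{Davenport}. The vectors $\vec{x}$ are sorted by the dyadic sizes of the eigenvalues, and each class is covered by boxes, through an induction involving the Taylor expansions of the minors of $H_c(\vec{x})$. If too many boxes are needed, identities between the minors produce subspaces on which the trilinear form of $c$ is small. In the limit these yield singular points. We proceed instead as follows.

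\begin{enumerate}
\item[(1)] We bound $\Naux{c}(B)$ in terms of the integral of $(\mu_1\dotsm\mu_n)^{-1}$ over a box.
\item[(2)] We show that, as $\vec{t}$ varies, the restrictions of the bilinear forms $H_c(\vec{t})$ to any $k$-dimensional subspace fill out a space of dimension at least $k-\sigma$.
\item[(3)] We compute the derivatives of $\tr F(H_c(\vec{x}))$ for a polynomial $F$.
\item[(4)] We take $F''(s)$ comparable to $(1+|s|)^{-1}$ and add a small quadratic term to this trace. By (2) and (3), the result is a convex function with gradient $O(\log 2B)$ and Hessian determinant $\gg B^{-\sigma}(\mu_1\dotsm\mu_n)^{-1}$. The integral of this determinant is the volume of the image of the gradient map, and so is $O((\log 2B)^n)$.
\end{enumerate}

For example, if $c=x_1^3+\dotsb+x_n^3$ then the integrand in (1) is $\prod_i(1+6|x_i|)^{-1}$, and one integrates it by the substitution $x_i\mapsto\pm\log(1+6|x_i|)$. The gradient map in (4) is a version of this substitution which makes sense for any cubic form.

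The new step is (4), which takes the place of the dyadic decomposition and of \S\S3--5 in~\cite{RMcubic}. Step (1) is a continuous form of~\cite[Lemma~2.1]{RMcubic}, and (2) uses the same dimension count and appeal to compactness as~\cite[\S6]{RMcubic}. Step (3) is a case of the Daleckii--Krein formula~\cite[Theorem~V.3.3]{Bhatia}. The device of integrating a Hessian determinant by way of the gradient map is familiar from Aleksandrov's maximum principle~\cite[\S9.1]{GT}, and Carbery~\cite{Carbery} estimates sublevel sets of convex functions in a similar spirit.

\subsection{Structure of this paper}

Steps (1)--(4) are carried out in full in \S\S\ref{sec:integral}--\ref{sec:convex} respectively. The first three are independent of each other.

\subsection{Notation}\label{sec:notation}

From now on $c$ is a nonzero real cubic form. We write $|\vec{t}|$ for the Euclidean norm, $\partial_{\vec{t}}$ for the operator $\sum t_i\,\partial/\partial x_i$, and $\Omega_B$ for the open box $\supnorm{\vec{x}}<2B$ in $\bbR^n$. Subscripts on $\ll$ and $O$ indicate what the implied constant may depend on.

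By Definition~\ref{def:aux}, the expression $\vec{y}^TH_c(\vec{x})\vec{z}$ is a symmetric trilinear form in $\vec{x},\vec{y},\vec{z}$ whose coefficients lie in $[-6,6]$. In particular
\begin{equation}\label{eqn:trivial}
|H_c(\vec{x})\vec{y}|\leq 6n^2\supnorm{\vec{x}}\,|\vec{y}|.
\end{equation}

If $Q$ is a real quadratic form in $n$ variables, then $\nu_1(Q)\geq\dotsb\geq\nu_n(Q)$ denote the eigenvalues of its matrix. By the min-max principle, if $Q\geq Q'$ pointwise then $\nu_j(Q)\geq\nu_j(Q')$ for each $j$.

\section{From the auxiliary inequality to an integral}\label{sec:integral}

We begin by replacing lattice points with volumes.

\begin{lemma}\label{lem:integral}
Let the $\mu_k$ be as in Definition~\ref{def:eigenvalues}. For all $B\geq 1$ we have
\[
\Naux{c}(B)\ll_nB^n\int_{\Omega_B}\frac{d\vec{x}}{\mu_1(\vec{x})\dotsm\mu_n(\vec{x})}.
\]
\end{lemma}

\begin{proof}
If $(\vec{x},\vec{y})$ is counted by $\Naux{c}(B)$ and $\vec{u},\vec{v}\in[0,1)^n$, then by \eqref{eqn:trivial} the vector
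\[
H_c(\vec{x}+\vec{u})(\vec{y}+\vec{v})
=H_c(\vec{x})\vec{y}+H_c(\vec{x})\vec{v}+H_c(\vec{u})(\vec{y}+\vec{v})
\]
has length at most $CB$, where $C$ depends only on $n$. The unit cubes $(\vec{x},\vec{y})+[0,1)^{2n}$ are disjoint, so
\[
\Naux{c}(B)\leq\vol\{(\vec{x},\vec{y})\in\Omega_B\times\Omega_B : |H_c(\vec{x})\vec{y}|\leq CB\}.
\]
Fix $\vec{x}\in\Omega_B$, and let $\eta_1,\dotsc,\eta_n$ be the co-ordinates of $\vec{y}$ in an orthonormal basis of eigenvectors of $H_c(\vec{x})$, ordered as in Definition~\ref{def:eigenvalues}. On the set above we have $|\eta_k|\ll_nB$ and $|\lambda_k(\vec{x})\eta_k|\ll_nB$, whence $|\eta_k|\ll_nB/\mu_k(\vec{x})$. So the admissible $\vec{y}$ form a set of volume $O_n\bigl(B^n\prod_k\mu_k(\vec{x})^{-1}\bigr)$. Now integrate over $\vec{x}$.
\end{proof}

\section{Restricting the matrix $H_c(\vec{t})$ to a subspace}\label{sec:subspace}

The singular locus enters the proof of Proposition~\ref{prop:aux} only through the following lemma.

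\begin{lemma}\label{lem:subspace}
Let $\calK$ and $\sigma$ be as in Proposition~\ref{prop:aux}. There is $\kappa>0$, depending only on $\calK$, with the following property. If $c\in\calK\setminus\{0\}$, if $\sigma<k\leq n$, and if $\vec{e}_1,\dotsc,\vec{e}_k\in\bbR^n$ are orthonormal, then the quadratic form
\begin{equation}\label{eqn:Qk}
Q_k(\vec{t})=\sum_{i,j=1}^k\bigl(\vec{e}_i^TH_c(\vec{t})\vec{e}_j\bigr)^2
\end{equation}
satisfies $\nu_{k-\sigma}(Q_k)\geq\kappa$.
\end{lemma}

\begin{proof}
Put $\vec{w}_{ij}=H_c(\vec{e}_i)\vec{e}_j$. By symmetry of the trilinear form we have $Q_k(\vec{t})=\sum(\vec{t}\cdot\vec{w}_{ij})^2$, so the rank $r$ of $Q_k$ equals the dimension of the span $W$ of the $\vec{w}_{ij}$.

Let $\vec{y}=\sum_{i\leq k}z_i\vec{e}_i$ with $\vec{z}\in\bbC^k$. Euler's identity shows that
\[
\frac{2}{\supnorm{c}}\nabla c(\vec{y})=H_c(\vec{y})\vec{y}=\sum_{i,j=1}^kz_iz_j\vec{w}_{ij}\in W\otimes\bbC.
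\]
On taking co-ordinates in $W$, the condition $\nabla c(\vec{y})=\vec{0}$ becomes a system of $r$ homogeneous equations in $z_1,\dotsc,z_k$. Therefore
\[
\sigma-1\geq\dim\sing V(c)\geq k-1-r.
\]
So $r\geq k-\sigma$, and as $Q_k$ is positive semidefinite this gives $\nu_{k-\sigma}(Q_k)>0$.

Multiplying $c$ by a positive scalar does not alter $Q_k$, so we may assume that $\supnorm{c}=1$. For each $k$, the tuple $(c,\vec{e}_1,\dotsc,\vec{e}_k)$ then ranges over a compact set, on which $\nu_{k-\sigma}(Q_k)$ is continuous and positive. It is therefore bounded away from zero.
\end{proof}

\section{Derivatives of a trace}\label{sec:trace}

The squares in \eqref{eqn:Qk} also appear when we differentiate a trace twice. We need this only for polynomials, where it is a direct computation.

\begin{lemma}\label{lem:trace}
Let $F$ be a real polynomial in one variable. Fix $\vec{x}\in\bbR^n$, write $\lambda_i=\lambda_i(\vec{x})$, and let $\vec{e}_1,\dotsc,\vec{e}_n$ be an orthonormal basis with $H_c(\vec{x})\vec{e}_i=\lambda_i\vec{e}_i$. Then for every $\vec{t}\in\bbR^n$ we have
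\begin{align}
\partial_{\vec{t}}\tr F(H_c(\vec{x}))
&=\sum_{i=1}^nF'(\lambda_i)\,\vec{e}_i^TH_c(\vec{t})\vec{e}_i,
\label{eqn:first}\\
\partial_{\vec{t}}^2\tr F(H_c(\vec{x}))
&=\sum_{i,j=1}^na_{ij}\bigl(\vec{e}_i^TH_c(\vec{t})\vec{e}_j\bigr)^2,
\label{eqn:second}
\end{align}
where $a_{ij}=\int_0^1F''\bigl((1-\theta)\lambda_i+\theta\lambda_j\bigr)\,d\theta$.
\end{lemma}

\begin{proof}
Both formulae are linear in $F$ and trivial for constant $F$, so let $F(s)=s^m$ with $m\geq 1$. In the basis $\vec{e}_1,\dotsc,\vec{e}_n$, the matrix $H_c(\vec{x}+u\vec{t})$ becomes $D+uT$, where $D$ is diagonal with entries $\lambda_i$ and $T_{ij}=T_{ji}=\vec{e}_i^TH_c(\vec{t})\vec{e}_j$. The product rule and the cyclic invariance of the trace give
\[
\frac{d}{du}\tr\bigl((D+uT)^m\bigr)=m\tr\bigl((D+uT)^{m-1}T\bigr),
\]
which at $u=0$ is \eqref{eqn:first}. Differentiating once more at $u=0$, we obtain
\[
m\sum_{\substack{p,q\geq 0\\p+q=m-2}}\tr(D^pTD^qT)
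=\sum_{i,j=1}^n\Biggl(m\sum_{\substack{p,q\geq 0\\p+q=m-2}}\lambda_i^p\lambda_j^q\Biggr)T_{ij}^2.
\]
The bracket equals $(F'(\lambda_i)-F'(\lambda_j))/(\lambda_i-\lambda_j)$ if $\lambda_i\neq\lambda_j$, and $F''(\lambda_i)$ otherwise. In both cases it is $a_{ij}$.
\end{proof}

\section{A convex function and its gradient map}\label{sec:convex}

We can now estimate the integral in Lemma~\ref{lem:integral}.

\begin{proof}[Proof of Proposition~\ref{prop:aux}]
Let $c\in\calK\setminus\{0\}$ and $B\geq 1$, and put $L=12n^2B$. By \eqref{eqn:trivial}, the eigenvalues of $H_c(\vec{x})$ lie in $[-L,L]$ whenever $\vec{x}\in\Omega_B$. Apply the Weierstrass approximation theorem to $\frac32(1+|s|)^{-1}$ and integrate twice. This gives a real polynomial $F$ with $F'(0)=0$ and
\begin{equation}\label{eqn:F}
\frac{1}{1+|s|}\leq F''(s)\leq\frac{2}{1+|s|}\qquad(|s|\leq L).
\end{equation}
The degree of $F$ depends on $B$, but it will not enter any estimate. Define
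\[
\Phi(\vec{x})=\frac{|\vec{x}|^2}{2B}+\tr F(H_c(\vec{x})).
\]

\emph{The gradient is small.} By \eqref{eqn:F} we have $|F'(s)|\leq 2\log(1+L)$ for $|s|\leq L$. So \eqref{eqn:first} and \eqref{eqn:trivial} show that
\begin{equation}\label{eqn:gradient}
|\nabla\Phi(\vec{x})|\ll_n\log 2B\qquad(\vec{x}\in\Omega_B).
\end{equation}

\emph{The Hessian determinant is large.} Fix $\vec{x}\in\Omega_B$, and let $Q(\vec{t})=\partial_{\vec{t}}^2\Phi(\vec{x})$ be the quadratic form whose matrix is the Hessian $\nabla^2\Phi(\vec{x})$. Let $\vec{e}_i$ and $a_{ij}$ be as in Lemma~\ref{lem:trace}, and define $Q_k$ by \eqref{eqn:Qk} using these $\vec{e}_i$. If $i,j\leq k$, then every $s$ between $\lambda_i$ and $\lambda_j$ satisfies $|s|\leq|\lambda_k|$, and so $a_{ij}\geq 1/\mu_k(\vec{x})$ by \eqref{eqn:F}. In particular all the $a_{ij}$ are positive. Discarding the terms of \eqref{eqn:second} with $i>k$ or $j>k$, we find that
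\begin{equation}\label{eqn:Q_lower}
Q(\vec{t})\geq\frac{|\vec{t}|^2}{B}+\frac{Q_k(\vec{t})}{\mu_k(\vec{x})}\qquad(1\leq k\leq n).
\end{equation}
Lemma~\ref{lem:subspace} and the min-max principle now give
\[
\nu_{k-\sigma}(Q)\geq\frac{\kappa}{\mu_k(\vec{x})}\qquad(\sigma<k\leq n).
\]
This deals with the largest $n-\sigma$ eigenvalues of $Q$. The other $\sigma$ are at least $1/B$, again by \eqref{eqn:Q_lower}. Taking the product, and recalling that each $\mu_k$ is at least $1$, we get
\begin{equation}\label{eqn:determinant}
\det\nabla^2\Phi(\vec{x})\geq\frac{\kappa^{n-\sigma}B^{-\sigma}}{\mu_1(\vec{x})\dotsm\mu_n(\vec{x})}\qquad(\vec{x}\in\Omega_B).
\end{equation}

\emph{The change of variables.} If $\vec{x}$ and $\vec{x}+\vec{t}$ are distinct points of the convex set $\Omega_B$, then \eqref{eqn:Q_lower} implies
\[
\vec{t}\cdot\bigl(\nabla\Phi(\vec{x}+\vec{t})-\nabla\Phi(\vec{x})\bigr)
=\int_0^1(\partial_{\vec{t}}^2\Phi)(\vec{x}+\theta\vec{t})\,d\theta>0.
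\]
Thus the polynomial map $\nabla\Phi$ is injective on $\Omega_B$. Its Jacobian determinant is $\det\nabla^2\Phi$, which is positive there. By \eqref{eqn:determinant}, the change of variables formula and \eqref{eqn:gradient}, we conclude that
\begin{align*}
\int_{\Omega_B}\frac{d\vec{x}}{\mu_1(\vec{x})\dotsm\mu_n(\vec{x})}
&\ll_{\calK}B^\sigma\int_{\Omega_B}\det\nabla^2\Phi(\vec{x})\,d\vec{x}\\
&=B^\sigma\vol\bigl(\nabla\Phi(\Omega_B)\bigr)\\
&\ll_nB^\sigma(\log 2B)^n.
\end{align*}
Inserting this into Lemma~\ref{lem:integral} proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
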